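# Solving the dynamical phase diagram of infinite-range SU($n$) magnets with a conformal map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$-level spins with all-to-all SU($n$) exchange in an inhomogeneous field, a model of spin-orbit-coupled fermions in an optical lattice. For every $n$, every field strength and every uniform pure initial state, we determine the long-time magnitude of each collective coherence. The surviving fraction of its square is the probability that a Brownian excursion stays in an explicit planar domain. The formula holds for both mean-field and quantum time averages, in any order of the long-time and large-size limits. For a spin-polarized state and even $n$ we obtain the exact critical field. It is asymptotic to $\sqrt{2\pi/n}$, which replaces the law $(n/2)^{-1/3}$ previously inferred from simulations. For odd $n$ there is no transition.

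## I. Introduction

Exchange interactions can protect an ensemble of spins from dephasing in an inhomogeneous field. For two-level spins with infinite-range exchange, the loss of this protection is a dynamical phase transition. It appears in quenched superconductors [1], trapped Fermi gases [2] and dense neutrino gases [3], and it can be located from the roots of a conserved Lax vector [1,4].

Much less is known about multilevel spins. Perlin *et al.* [5] showed that alkaline-earth atoms in a lattice realize an SU($n$) version of this problem. Their mean-field simulations of 100 spins, for even $n$, indicated a transition at $h_{\rm crit}\approx(n/2)^{-1/3}$ and a collapse of the data for different $n$. They computed the observables analytically for $h\to0$ and $h\to\infty$. Their Lax vector analysis gave the conflicting estimate $h_{\rm crit}\sim n^{-3/2}$, and they left the theory for $n>2$ open, along with general initial states, odd $n$ and quantum corrections. Later work on related multilevel models relies on numerics and a conjectured few-body reduction [6].

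In this work we solve the SU($n$) problem. Section II associates a planar domain with each initial state, and Section III expresses all long-time coherences through its conformal map. Section IV applies the result to the lattice model and shows that: (i) for even $n$ the spin-polarized state has exactly one transition, at an explicit field $h_{\rm crit}\sim\sqrt{2\pi/n}$; (ii) the order parameter has exponent $1/2$, and its scaling function at $n=\infty$ equals that at $n=2$; (iii) for $n>2$ the high-field phase still has coherences; and (iv) odd $n$, and one of the kitten states of Ref. [5], give no transition. Section V lists open problems. The longer proofs are in the appendices.

The spectral curve that we use is standard for Gaudin models [7]. Our relaxation argument borrows triangular factorization from the nonlinear steepest descent method [8], and from spectral theory the idea that limit points are reflectionless [9].

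## II. From the spin model to a planar domain

In units of the interaction strength, the Hamiltonian of $N$ spins is

$$
\hat H=-\frac1{2N}\sum_{\mu,\nu}\hat S_{\mu\nu}\hat S_{\nu\mu}+\sum_q x_q\hat A_q . \tag{1}
$$

Here $\hat S_{\mu\nu}=\sum_q|\mu\rangle\langle\nu|_q$, and $A=\mathrm{diag}(a_\mu)$ has distinct real entries. The fields $x_q$ lie in a fixed compact interval, and their empirical distribution tends to a probability measure $W$. The *lattice model* of Ref. [5] has $a_\mu=\mu\in\{-s,\dots,s\}$ with $n=2s+1$, and $x_q=h\sin q$ with $q\in2\pi\mathbb Z_N/N$.

All spins start in the same state $v$, with populations $p_\mu=|v_\mu|^2$. Empty levels stay empty, so we discard them. In Sections II–III and Appendices A–C, $n$ counts populated levels.

The mean-field equations are $i\dot\psi_q=(x_qA-\rho)\psi_q$, with $\rho=N^{-1}\sum_q\psi_q\psi_q^\dagger$. In terms of the matrix-valued measure $\Sigma=N^{-1}\sum_q\delta_{x_q}\psi_q\psi_q^\dagger$, they read

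$$
d\Sigma_t(x)=U(x,t)\,d\Sigma_0(x)\,U(x,t)^\dagger,\qquad i\partial_tU(z,t)=(zA-\rho)\,U(z,t),\qquad\rho=\int d\Sigma_t, \tag{2}
$$

with $U(z,0)=1$. This form also covers $N=\infty$, where $\Sigma_0=vv^\dagger W$.

Differentiating the Lax matrix

$$
L(z)=A+\int\frac{d\Sigma(x)}{x-z} \tag{3}
$$

gives $i\dot L=[zA-\rho,L]$, so $L_t=UL_0U^{-1}$. The Lax vector of Ref. [5] uses only $\operatorname{tr}L^2$, but the whole characteristic polynomial is conserved. Since $L_0-A$ has rank one, at $N=\infty$ this polynomial is

$$
\det(L(z)-\lambda)=\det(A-\lambda)\left[1-\frac{F(\lambda)}{w(z)}\right], \tag{4}
$$

where

$$
F(\lambda)=\sum_\mu\frac{p_\mu}{a_\mu-\lambda},\qquad\frac1{w(z)}=\int\frac{dW(x)}{z-x}. \tag{5}
$$

Both $F$ and $w$ map the upper half-plane $\mathbb C_+$ into itself. **Our one assumption on $W$ is that $w$ is injective on $\mathbb C_+$.** The lattice model satisfies it for every $h$, because $w(z)=\sqrt{z^2-h^2}$ maps $\mathbb C_+$ conformally onto $\mathbb C_+\setminus(0,ih]$.

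Every unimodal $W$ also satisfies it. Such a $W$ is a mixture of uniform laws on intervals with a common endpoint $x_0$, which gives $\operatorname{Im}[(z-x_0)(1/w)']>0$. The derivative of $1/w(x_0+e^u)$ thus lies in a half-plane on the convex strip $0<\operatorname{Im}u<\pi$, and this implies injectivity.

The eigenvalues of $L(z)$ for $z\in\mathbb C_+$ fill the open set

$$
\Omega=\{\lambda\in\mathbb C_+:\ F(\lambda)\in w(\mathbb C_+)\}. \tag{6}
$$

This set contains a half-disc around each $a_\mu$. We say that two levels belong to the same *cluster* if they border the same component of $\Omega$. Appendix A shows that each component is simply connected and that, counting multiplicity,

$$
\#\text{clusters}=1+\#\{\lambda\in\mathbb C_+\setminus\Omega:\ F'(\lambda)=0\}. \tag{7}
$$

## III. Long-time coherences

Let $\zeta$ map each component of $\Omega$ conformally onto $\mathbb C_+$, with every $\zeta(a_\mu)$ finite. For distinct levels in one cluster, define

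$$
P_{\mu\nu}=\frac{(a_\mu-a_\nu)^2\,\zeta'(a_\mu)\,\zeta'(a_\nu)}{[\zeta(a_\mu)-\zeta(a_\nu)]^2}>0 . \tag{8}
$$

This does not depend on the choice of $\zeta$. Set $P_{\mu\mu}=1$, and set $P_{\mu\nu}=0$ between different clusters.

We write $\langle\!\langle O\rangle\!\rangle$ for the limit of $T^{-1}\int_0^T\langle O(t)\rangle\,dt$ as $N,T\to\infty$, with no relation imposed between $N$ and $T$. The subscript MF denotes mean-field evolution, and its absence denotes quantum evolution. Our main result is that the following limits exist and agree:

$$
\boxed{\ \lim_{t\to\infty}\lim_{N\to\infty}|\rho_{\mu\nu}(t)|^2=\langle\!\langle|\rho_{\mu\nu}|^2\rangle\!\rangle_{\rm MF}=\langle\!\langle N^{-2}\hat S_{\mu\nu}\hat S_{\nu\mu}\rangle\!\rangle=p_\mu p_\nu P_{\mu\nu}.\ } \tag{9}
$$

The proof has three steps. Appendix A describes a torus of uniformly rotating states with these coherences. Appendix B shows that every solution satisfying Eq. (4) approaches the torus. Appendix C passes to finite $N$ and to quantum dynamics.

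The factor $P_{\mu\nu}$ is the limiting ratio of the Dirichlet Green functions of $\Omega$ and $\mathbb C_+$ as their arguments approach $a_\mu$ and $a_\nu$. Equivalently [10], it is the probability that a Brownian excursion in $\mathbb C_+$ from $a_\mu$ to $a_\nu$ stays in $\Omega$. Three consequences follow.

First, a coherence survives if and only if its two levels are in the same cluster. We call a change of the clusters a dynamical transition. By Eq. (7), the lattice model has one exactly when $ih$ is a critical value of $F$.

Second, every long-time coherence of the lattice model is nonincreasing in magnitude as $h$ grows, since $\Omega$ shrinks.

Third, the interaction energy studied in Ref. [5] is

$$
\mathcal E\equiv\langle\!\langle\operatorname{tr}\rho^2\rangle\!\rangle_{\rm MF}=\sum_{\mu,\nu}p_\mu p_\nu P_{\mu\nu}, \tag{10}
$$

and its quantum counterpart has the same value.

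## IV. Critical field and dynamical phases

We now specialize to the lattice model.

### A. Spin-polarized state with even $n$

The $x$-polarized state has $p_\mu=2^{-2s}\binom{2s}{s+\mu}$. On the imaginary axis $F(i\eta)=ig(\eta)$, and we claim that the only transition is at

$$
\boxed{\ h_{\rm crit}=\max_{\eta>0}g(\eta),\qquad g(\eta)=\frac1{2^{2s}}\sum_{\mu=-s}^{s}\binom{2s}{s+\mu}\frac{\eta}{\eta^2+\mu^2}.\ } \tag{11}
$$

For $h<h_{\rm crit}$ all levels form one cluster. For $h\ge h_{\rm crit}$ the clusters are $\{\mu>0\}$ and $\{\mu<0\}$.

To prove this, let $\xi>0$ be the midpoint of two consecutive populated levels. Reflection about $\xi$ sends each populated level above $\xi$ to one with smaller $|\mu|$, and hence with larger population. Therefore

$$
\operatorname{Re}F(\xi+i\eta)=\sum_\mu\frac{p_\mu(\mu-\xi)}{(\mu-\xi)^2+\eta^2}<0 . \tag{12}
$$

The sign is opposite at negative midpoints.

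The vertical lines through the nonzero midpoints divide $\mathbb C_+$ into cells. As $y>0$ varies, the $n$ roots of $F(\lambda)=iy$ cannot cross these lines, and as $y\to\infty$ they approach the $n$ levels. Each cell therefore holds as many roots as it has levels. The central cell holds two, and every other cell holds one simple root.

Since $g(0)=g(\infty)=0$, for $y<h_{\rm crit}$ the two central roots are distinct points on the imaginary axis. At $y=h_{\rm crit}$ they form a double root. For $y>h_{\rm crit}$ they are off the axis and are distinct mirror images. Thus $g$ has a single critical point, a nondegenerate maximum, and it gives the only imaginary critical value of $F$ in $\mathbb C_+$.

Equation (7) now gives one cluster below $h_{\rm crit}$ and two from $h_{\rm crit}$ on. In the latter case the imaginary axis lies outside $\Omega$ and separates them, which proves the claim.

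The coherence between $\mu=\pm\frac12$ is therefore an order parameter. We normalize it as

$$
m_n(h)=P_{1/2,-1/2}^{1/2}. \tag{13}
$$

It determines the time-averaged magnetization $\sigma_{\rm MF}=s^{-1}|\langle\!\langle\operatorname{tr}(\rho\,\vec s\,)\rangle\!\rangle_{\rm MF}|$ of Ref. [5]. Appendix D shows that

$$
\sigma_{\rm MF}=2^{2-n}\binom{n-2}{n/2-1}\,m_n(h) \tag{14}
$$

for all but finitely many $h$. The possible exceptions are fields at which another coherence happens to stop rotating. The prefactor is the $h\to0$ value found in Ref. [5].

For $0<h<h_{\rm crit}$, let $\eta_-<\eta_+$ solve $g(\eta)=h$. Appendix E shows that

$$
\frac\pi4\left(\operatorname{sech}\pi\eta_--\operatorname{sech}\pi\eta_+\right)\le m_n(h)\le\frac1{1+4\eta_-^2}-\frac1{1+4\eta_+^2}. \tag{15}
$$

Both bounds are of order $\sqrt{h_{\rm crit}-h}$ near the transition, so the critical exponent is $1/2$ for every even $n$.

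The same appendix proves that, as $n\to\infty$,

$$
h_{\rm crit}=\sqrt{\frac{2\pi}n}-\big(1+o(1)\big)\frac{\ln n}{\pi n}. \tag{16}
$$

The exponent of $n$ is thus $-1/2$. The fit of Ref. [5] is nonetheless within 2% of Eq. (11) for $n\le10$:

| $n$ | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|
| Eq. (11) | 1 | 0.801 | 0.695 | 0.625 | 0.575 |
| $(n/2)^{-1/3}$ | 1 | 0.794 | 0.693 | 0.630 | 0.585 |

For $0<b<1$ we also obtain the scaling function

$$
\lim_{n\to\infty}m_n(b\,h_{\rm crit})=\sqrt{1-b^2}=m_2(b). \tag{17}
$$

The collapse of magnetization curves seen in Ref. [5] is therefore exact between the two extremes $n=2$ and $n=\infty$.

For $n\ge4$, the phase with vanishing average magnetization is not fully dephased. All coherences within each cluster survive at every finite $h$, and they are of order $1/h$ at large $h$ (Appendix D). They account for the excess of $\mathcal E$ over $\sum_\mu p_\mu^2$ reported in Ref. [5].

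### B. Odd $n$ and kitten states

For the $x$-polarized state with odd $n$, zero is not a midpoint. Every cell then holds one simple root, so $F$ has no imaginary critical value in $\mathbb C_+$. There is no transition, and all coherences survive at every $h$. The magnetization $\sigma_{\rm MF}$ vanishes for all but finitely many $h$ (Appendix D).

For even $n$, the kitten state $(|x\rangle+|{-x}\rangle)/\sqrt2$ populates every second level, with twice the binomial weights. Equation (12) still holds. The midpoints are now half-integers, so none is zero and again there is no transition. By Appendix D, $\mathcal E$ is analytic in $h$, which proves the smooth crossover observed in Ref. [5]. For $n=4$ the populated levels are $-\frac32$ and $\frac12$, and $F$ has the critical value $\frac12e^{i\pi/3}$. Equation (A6) then gives

$$
\mathcal E=\tfrac34-h^2+\sqrt{h^4-\tfrac14h^2+\tfrac1{16}} . \tag{18}
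$$

The other kitten state of Ref. [5], $(|x\rangle\pm i|{-x}\rangle)/\sqrt2$, has the same populations as $|x\rangle$. It therefore has the same transition.

## V. Conclusions and open problems

The long-time coherences of the SU($n$) exchange model are conformal invariants of a domain fixed by the initial populations and the field distribution. Dynamical transitions occur when this domain splits. For the lattice model this gives the phase diagram of every uniform pure initial state, in both mean-field and quantum dynamics.

Several questions remain. We have not shown that the exceptional set in Eq. (14) is empty, although Eqs. (9)–(11) have no exceptions. Equation (14) is a mean-field statement only, since the magnetization is sensitive to quantum phase diffusion. Our proof gives no rate of convergence in $N$ or $T$, and it starts from the spin model, so it does not bound corrections from the underlying Hubbard model. For mixed initial states or non-injective $w$, the analogue of $\Omega$ can be multiply connected, and it would be interesting to extend Eq. (9) to that case.

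## Appendix A: Uniformization and steady states

Here we establish the properties of $\Omega$ and describe the limiting states.

### 1. The domain

The rational map $F:\mathbb C_+\to\mathbb C_+$ is proper of degree $n$ and has $n-1$ critical points. Suppose that $\lambda$ lies inside a Jordan curve $\Gamma\subset\Omega$. By the argument principle, $F(\Gamma)$ passes through or winds around $F(\lambda)$. Since $w(\mathbb C_+)$ is simply connected, $\lambda\in\Omega$. The components of $\Omega$ are therefore simply connected.

The map $z=w^{-1}\circ F$ from $\Omega$ to $\mathbb C_+$ is also proper. On each component it becomes, in the coordinate $\zeta$, a proper self-map of $\mathbb C_+$, and hence a rational function with simple real poles.

Large $z$ corresponds to $\lambda$ near some $a_\mu$, where $z\sim p_\mu/(a_\mu-\lambda)$ and $1/z$ is a real local coordinate. Thus $\zeta$ is analytic at $a_\mu$, and

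$$
z(\zeta)=z_0+\sum_\mu\frac{c_\mu}{b_\mu-\zeta},\qquad b_\mu=\zeta(a_\mu),\quad c_\mu=p_\mu\zeta'(a_\mu)>0, \tag{A1}
$$

with $z_0$ real. Such sums run over the cluster of the component. A component with $k$ levels contains $k-1$ critical points, which proves Eq. (7).

### 2. The torus

On each component define

$$
\theta(\zeta)=\sum_\mu\frac{a_\mu c_\mu}{b_\mu-\zeta},\qquad e_\mu(\zeta)=\frac{\sqrt{c_\mu}}{b_\mu-\zeta},\qquad\Pi^0=\frac{ee^{\mathsf T}}{z'(\zeta)}, \tag{A2}
$$

with $e_\mu=0$ outside the cluster. Since $e^{\mathsf T}e=z'$, the matrix $\Pi^0$ is a projector.

Define a real symmetric matrix $\varrho$, vanishing between clusters, and a diagonal matrix $\omega$ by

$$
\varrho_{\mu\mu}=p_\mu,\qquad\varrho_{\mu\nu}=\sqrt{c_\mu c_\nu}\,\frac{a_\mu-a_\nu}{b_\mu-b_\nu},\qquad\omega_\mu=a_\mu z_0-p_\mu-\sum_{\nu\ne\mu}c_\nu\frac{a_\mu-a_\nu}{b_\mu-b_\nu}. \tag{A3}
$$

These ratios are familiar from the Manakov top [11]. Note that $\varrho_{\mu\nu}^2=p_\mu p_\nu P_{\mu\nu}$. The identity

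$$
\frac{b_\mu-\zeta}{(b_\mu-b_\nu)(b_\nu-\zeta)}=\frac1{b_\nu-\zeta}+\frac1{b_\mu-b_\nu}
$$

gives $(zA-\varrho-\omega)e=\theta e$.

Let $\mathcal S$ be the weakly compact set of positive matrix measures of total trace one on the field interval. Let $\mathcal I\subset\mathcal S$ be the closed, flow-invariant subset on which Eq. (4) holds.

For $\Sigma\in\mathcal I$, let $\Pi(\lambda)$ be the spectral projector of $L(z(\lambda))$ for the eigenvalue $\lambda$. It has rank one wherever $F'(\lambda)\neq0$. Perturbation theory in $L=A-\rho/z+O(z^{-2})$ gives $\rho_{\mu\mu}=p_\mu$ and, near $a_\mu$,

$$
\Pi=|\mu\rangle\langle\mu|-\frac1z\sum_{\nu\ne\mu}\frac{\rho_{\mu\nu}|\mu\rangle\langle\nu|+\rho_{\nu\mu}|\nu\rangle\langle\mu|}{a_\mu-a_\nu}+O(z^{-2}). \tag{A4}
$$

Define $\mathcal T\subset\mathcal I$ as the closed set on which $\Pi=D\Pi^0D^\dagger$ for some constant diagonal unitary $D$. On $\mathcal T$, comparing residues of $\Pi\,dz$ in Eqs. (A2) and (A4) gives $\rho=D\varrho D^\dagger$.

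The matrices $L(z)$ and $zA-\rho-\omega$ then share the eigenvectors $De$, so they commute. For the moments $M_k=\int x^kd\Sigma$, this says that

$$
[A,M_{k+1}]=[\rho+\omega,M_k]. \tag{A5}
$$

Equivalently, $[xA-\rho-\omega,d\Sigma(x)]=0$. Hence Eq. (2) is solved by $U=e^{-i\omega t}e^{-it(xA-\rho(0)-\omega)}$, and the flow on $\mathcal T$ is $\Sigma_t=e^{-i\omega t}\Sigma_0e^{i\omega t}$.

For a cluster of two levels, solving $z'(\zeta)=0$ gives a critical value with imaginary part $2\sqrt{c_\mu c_\nu}/|b_\mu-b_\nu|$. If $w_*$ is the corresponding critical value of $F$, then

$$
|\varrho_{\mu\nu}|=\tfrac12|a_\mu-a_\nu|\operatorname{Im}w^{-1}(w_*). \tag{A6}
$$

For the $x$-polarized state at $n=2$ we have $w_*=i$, and so $m_2(h)=\sqrt{1-h^2}$.

## Appendix B: Relaxation to the steady states

Here we show that for every $\Sigma_0\in\mathcal I$, every weak limit point $\Sigma_\infty$ of $\Sigma_t$ as $t\to\infty$ belongs to $\mathcal T$. By compactness, $\mathcal T$ is then nonempty and $\operatorname{dist}(\Sigma_t,\mathcal T)\to0$. Boundary values are always taken almost everywhere, in the coordinate $\zeta$.

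### 1. Uniformly bounded eigenvectors

Since $\operatorname{Im}L\ge0$, we have $\|(L+i)^{-1}\|\le1$. For every $\Sigma\in\mathcal I$, the adjugate

$$
B(\lambda)=\operatorname{adj}\left[(\lambda+i)^{-1}-(L(z(\lambda))+i)^{-1}\right]=\beta(\lambda)\Pi(\lambda) \tag{B1}
$$

is therefore bounded and holomorphic on $\Omega$. The scalar $\beta$ is the product of the other $n-1$ eigenvalues of the bracket. By Eq. (4), it is the rational function

$$
\beta(\lambda)=\frac{(\lambda+i)^{2-n}\det(A-\lambda)\,F'(\lambda)}{\det(A+i)\,[F(\lambda)-F(-i)]}. \tag{B2}
$$

Let $\mathbf 1=(1,\dots,1)^{\mathsf T}$, and define right and left eigenvectors of $L_t$ by

$$
\chi_t=e^{it\theta}\,U(z,t)B_0\mathbf 1,\qquad\tilde\chi_t=e^{-it\theta}\,\mathbf 1^{\mathsf T}B_0U(z,t)^{-1}. \tag{B3}
$$

Their pairing $d=\tilde\chi_t\chi_t=\beta^2\,\mathbf 1^{\mathsf T}\Pi_0\mathbf 1$ is independent of $t$. By Eq. (A4), it does not vanish identically on any component. Also $\chi_t\tilde\chi_t=d\,\Pi_t$.

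Fix $t$. On any set where $z$ is bounded, so are $\theta$, $U$ and $\chi_t$. Near $a_\mu$, write $\chi_t=f_tr_t$, where $r_t=|\mu\rangle+O(1/z)$ is the eigenvector whose $\mu$ component is one. Then

$$
i\dot f_t=\left[a_\mu z-\theta-(\rho r_t)_\mu\right]f_t .
$$

The poles of $a_\mu z$ and $\theta$ cancel, so the bracket is bounded. Thus $\chi_t$ is bounded on $\Omega$.

On the boundary, $\theta$ is real and $U$ is unitary, so $|\chi_t|=|\chi_0|$. The maximum principle for bounded holomorphic functions now bounds $\chi_t$ uniformly in $t$. The same argument applies to $\tilde\chi_t$.

Take times $t\to\infty$ along which $\Sigma_t\to\Sigma_\infty$. By Montel's theorem we may assume that $\chi_t$ and $\tilde\chi_t$ converge locally uniformly. Their limits satisfy $\chi_\infty\tilde\chi_\infty=d\,\Pi_\infty$.

### 2. The limiting projector is Hermitian on the boundary

Over all components together, the functions (A1) have $n$ local inverses $\zeta_j(z)$ near a generic real point. They are analytic and real on the real axis. A subscript $j$ will denote evaluation at $\zeta_j(z)$.

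The functions $\theta_j$ continue analytically along the whole real axis, and their derivatives tend to the distinct numbers $a_\mu$ at infinity. Away from a discrete set of real points, we can therefore order the branches locally so that $\theta_1'<\dots<\theta_n'$. On a small upper half-disc we then have

$$
\operatorname{Im}(\theta_j-\theta_k)>0\qquad(j>k). \tag{B4}
$$

Almost everywhere on its diameter, $\tilde\chi_{j,0}\chi_{k,0}=d_j\delta_{jk}$ with $d_j\ne0$. Let $y_j$ be the part of $\chi_{j,0}$ orthogonal to $\chi_{1,0},\dots,\chi_{j-1,0}$. Expanding in the two dual bases gives

$$
y_j=\chi_{j,0}+\sum_{k<j}\alpha_{jk}\chi_{k,0}=\frac{|y_j|^2}{\bar d_j}\tilde\chi_{j,0}^\dagger+\sum_{k>j}\tilde\alpha_{jk}\tilde\chi_{k,0}^\dagger,
$$

with measurable coefficients that are independent of time. Applying the unitary $e^{it\theta_j}U$ yields

$$
\chi_{j,t}+\sum_{k<j}\alpha_{jk}\left[e^{it(\theta_j-\theta_k)}\chi_{k,t}\right]=\frac{|y_j|^2}{\bar d_j}\tilde\chi_{j,t}^\dagger+\sum_{k>j}\tilde\alpha_{jk}\left[e^{it(\theta_k-\theta_j)}\tilde\chi_{k,t}\right]^\dagger. \tag{B5}
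$$

By Eq. (B4), every bracket is holomorphic and uniformly bounded in the half-disc, and tends to zero inside it. For a uniformly bounded sequence of holomorphic functions, interior convergence implies weak-$*$ convergence of the boundary values.

Restrict to subsets of the diameter on which the coefficients are bounded, and take the limit in Eq. (B5). This gives $\chi_{j,\infty}=|y_j|^2\tilde\chi_{j,\infty}^\dagger/\bar d_j$. Hence

$$
\Pi_{j,\infty}=\frac{|y_j|^2}{|d_j|^2}\,\tilde\chi_{j,\infty}^\dagger\tilde\chi_{j,\infty}
$$

is Hermitian almost everywhere. As a rank-one orthogonal projector, it has norm one.

### 3. The limiting projector is rational

We use two facts from Hardy space theory [12]. A univalent function on the disc belongs to $H^p$ for $p<1/2$ and has no singular inner factor. A bounded holomorphic function divided by an outer function is bounded if its boundary values are bounded.

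By Eq. (B2), $\beta$ is a constant times a finite product of integer powers of univalent functions $\lambda(\zeta)-\alpha$. It has no poles in $\Omega$, and its zeros there are those of $z'(\zeta)$, with the same multiplicities. It is thus an outer function times a finite Blaschke product $\mathcal B$.

It follows that $\mathcal B\,\Pi_\infty$ is bounded, so $\Pi_\infty$ is bounded near the boundary. Schwarz reflection, $\Pi_\infty(\bar\zeta)=\Pi_\infty(\zeta)^\dagger$, extends it to a rational function on the sphere. Its poles are cancelled by the zeros of $dz$. The differential $\Pi_\infty dz$ can therefore have poles only at the points $b_\mu$.

A rational differential is determined by its principal parts, which here follow from Eq. (A4). An entry with an index outside the cluster has at most one pole, which is simple. It must vanish by the residue theorem. Within the cluster,

$$
\Pi_{\infty,\mu\mu}\,dz=\frac{c_\mu\,d\zeta}{(\zeta-b_\mu)^2},\qquad\Pi_{\infty,\mu\nu}\,dz=\frac{\rho_{\infty,\mu\nu}}{a_\mu-a_\nu}\left(\frac1{\zeta-b_\mu}-\frac1{\zeta-b_\nu}\right)d\zeta .
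$$

Thus $\Pi_{\infty,\mu\nu}=G_{\mu\nu}\Pi^0_{\mu\nu}$, where $G_{\mu\nu}=\rho_{\infty,\mu\nu}/\varrho_{\mu\nu}$ is Hermitian with unit diagonal. Since $\Pi_\infty$ has rank one, so does $G$. Hence $G_{\mu\nu}=D_\mu\bar D_\nu$ with $|D_\mu|=1$, and $\Sigma_\infty\in\mathcal T$.

## Appendix C: Time averages at finite size

Here we complete the proof of Eq. (9).

### 1. Mean-field dynamics

Picard iteration gives a unique global solution of Eq. (2) on $\mathcal S$. For real $x$, two solutions obey $\|U-U'\|\le\int_0^t\|\rho-\rho'\|$. Grönwall's inequality then shows that the flow is weakly continuous in the initial measure. With Appendix B, this gives the first limit in Eq. (9).

Next, every invariant probability measure $\mathbb P$ on $\mathcal I$ is supported on $\mathcal T$. Indeed, by invariance and dominated convergence,

$$
\int\operatorname{dist}(\Sigma,\mathcal T)\,d\mathbb P=\lim_{t\to\infty}\int\operatorname{dist}(\Sigma_t,\mathcal T)\,d\mathbb P=0 . \tag{C1}
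$$

Consider the measures $T^{-1}\int_0^T\delta_{\Sigma_t}dt$ for $N$ spins, along any sequence with $N,T\to\infty$. Every limit point is invariant, because a fixed time shift changes these measures by $O(1/T)$. It is supported on $\mathcal I$, because Eq. (4) holds at finite $N$ with a function $w_N\to w$. Equation (C1) gives the second limit in Eq. (9).

### 2. Quantum dynamics

The operators $(\hat M_k)_{\mu\nu}=N^{-1}\sum_qx_q^k|\nu\rangle\langle\mu|_q$ are bounded uniformly in $N$, and their commutators are $O(1/N)$. Pass to a subsequence along which the time average of every polynomial in them converges.

The limit is a positive functional on a commutative algebra with bounded generators, so it is integration against a probability measure $\mathbb P$. The operators $N^{-1}\sum_qf(x_q)|\phi\rangle\langle\phi|_q$ are positive whenever $f\ge0$ on the field interval, and $\operatorname{tr}\hat M_0=1$. Hence $\mathbb P$ is a measure on $\mathcal S$. It remains to show that $\mathbb P$ is invariant and supported on $\mathcal I$.

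Up to $O(1/N)$, the Heisenberg equations coincide with the classical equations $i\dot M_k=[A,M_{k+1}]-[M_0,M_k]$. Writing $\mathcal D$ for the classical time derivative, we obtain $\int\mathcal Df\,d\mathbb P=0$ for every polynomial $f$ in the moments. If $f$ has degree $r$, then $\|\mathcal D^jf\|_\infty\le C_fC^j(r+j)!$, with $C$ independent of $f$. The Taylor series in time therefore converges on a fixed interval, and $\mathbb P$ is invariant.

For the support we use the quantum Gaudin integrals [13]. Let $\hat L(z)=A-\sum_k\hat M_kz^{-k-1}$ for large $|z|$. The coefficients of the row-ordered determinant

$$
\operatorname{rdet}\left[N^{-1}\partial_z+\hat L(z)\right]=\sum_{j=0}^n\hat C_j(z)\,(N^{-1}\partial_z)^{n-j}
$$

commute with one another for all values of their arguments. Up to a scalar, $\hat C_2=-\frac12\operatorname{tr}\hat L^2$, whose $z^{-2}$ coefficient is $\hat H/N$. All the $\hat C_j(z)$ are thus conserved.

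Each $\hat C_j(z)$ differs by $O(1/N)$ from the corresponding coefficient of the characteristic polynomial of $\hat L(z)$, in any operator ordering. Let $C_j(z)$ be the value prescribed by Eq. (4). The norm $\|(\hat C_j-C_j)\Psi(t)\|$ of the evolving state is independent of time. At $t=0$ it tends to zero with $N$, by the law of large numbers for a product state. Hence $\mathbb P$ is supported on $\mathcal I$, and Eq. (C1) gives the last limit in Eq. (9).

## Appendix D: Time-averaged magnetization

Here we derive Eq. (14) for the $x$-polarized state. Since $\operatorname{tr}(\rho s_z)=0$,

$$
\sigma_{\rm MF}=\frac1s\left|\sum_\mu\sqrt{(s-\mu)(s+\mu+1)}\,\langle\!\langle\rho_{\mu,\mu+1}\rangle\!\rangle_{\rm MF}\right|. \tag{D1}
$$

On $\mathcal T$, the coherence $\rho_{\mu\nu}$ rotates at frequency $\omega_\mu-\omega_\nu$. Its mean under an invariant measure is zero unless this frequency vanishes.

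### 1. The rotating coherences

We use Riemann's existence theorem in families [14]. A rational function with fixed monodromy, taken up to Möbius changes of variable, depends analytically and algebraically on its critical values, as long as distinct critical values do not collide.

The critical values of Eq. (A1) are $z_k=\sqrt{h^2+w_k^2}\in\mathbb C_+$ and their conjugates, where $w_k$ are the critical values of $F$ on the component. Between transitions, distinct values stay distinct. The monodromy is fixed, because it is inherited from $F$.

The Möbius invariants $P_{\mu\nu}$ and $\omega_\mu-\omega_\nu$ of a cluster are therefore analytic and algebraic in $h$ between transitions. Near $h=0$ they are analytic in $h^2$. These statements hold for any initial state. On each interval, a frequency thus has finitely many zeros unless it vanishes identically. We rule out identical vanishing by examining small and large $h$.

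*Small $h$.* Let $E=vv^{\mathsf T}$ and $E^\perp=1-E$, and take the point of $\mathcal T$ with $D=1$. Then $\rho=E+O(h^2)$, and $\omega$ is a scalar up to $O(h^2)$. Since $\Sigma$ is positive with trace $W$, the Cauchy–Schwarz inequality gives

$$
E^\perp M_kE^\perp=O(h^{k+2}),\qquad E^\perp M_kE=O(h^{k+1}),\qquad EM_kE=E\int x^kdW+O(h^{k+2}).
$$

Equation (A5) with $k=1$ becomes $[E,M_1]=\frac12h^2[A,E]+O(h^3)$. Since $EAE=0$, we get $M_1=-\frac12h^2(AE+EA)+O(h^3)$. The case $k=0$ then gives

$$
\omega_\mu-\omega_\nu=-\tfrac12h^2(\mu^2-\nu^2)+O(h^3), \tag{D2}
$$

in agreement with the effective Hamiltonian of Ref. [5]. For adjacent levels, the leading term vanishes only for the pair $\pm\frac12$. There is no such pair for odd $n$, which proves the claim of Section IV B.

*Large $h$, with $n\ge4$ even.* If $\operatorname{Re}w>0$, the roots of $F(\lambda)=w$ cross neither the imaginary axis nor the lines in Eq. (12). Each resulting cell in the right quadrant holds one simple root. Imaginary critical values were classified in Section IV A. Hence all critical values of the right cluster have $\operatorname{Re}w_k<0$.

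As $h\to\infty$, the critical values of $2h[z(\zeta)+h]$ consequently tend to $-w_k^2\in\mathbb C_+$ and their conjugates, without collisions. This rescaled rational function therefore converges. By Eq. (A3), $h|\varrho_{\mu\nu}|$ has a positive limit for distinct levels of the cluster, and

$$
\omega_{\mu+1}-\omega_\mu=-h+O(1).
$$

The left cluster is the mirror image. For all but finitely many $h$, only the pair $\pm\frac12$ can thus contribute to Eq. (D1).

### 2. The stationary coherence

For $h\ge h_{\rm crit}$ this last coherence vanishes on $\mathcal T$. For $h<h_{\rm crit}$ we must show that its phase is the same throughout the support of any limiting measure.

Let $J|\mu\rangle=|{-\mu}\rangle$. The equations and initial data are invariant under $J$ combined with $q\to-q$, so $J\rho J=\rho$ at all times. Since $JAJ=-A$, it follows that $U^\dagger JU=J$ for imaginary $z$.

Choose $\eta$ with $g(\eta)>h$ and $g'(\eta)>0$, and put $z=i\sqrt{g(\eta)^2-h^2}$. For large $N$, $L(z)$ has a simple eigenvalue $i\eta_N\to i\eta$. Its initial projector is $-\phi\phi^\dagger J/g'(\eta_N)$, where $\phi=(A-i\eta_N)^{-1}v$. Therefore

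$$
\Pi_tJ=-\frac{(U\phi)(U\phi)^\dagger}{g'(\eta_N)}\le0
$$

at all times. In particular $\Pi_{1/2,-1/2}\le0$, and this inequality passes to the support of the limiting measure.

The domain $\Omega$ is symmetric about the imaginary axis and meets it in the window $(i\eta_-,i\eta_+)$. Choose $\zeta$ to map this window increasingly onto the positive imaginary axis. Then $b_{-\mu}=-b_\mu$, $b_{1/2}>0$, and $z'(\zeta)>0$ at the chosen point. There,

$$
\Pi^0_{1/2,-1/2}=\frac{c_{1/2}}{(\zeta^2-b_{1/2}^2)\,z'}<0 .
$$

Hence $D_{1/2}=D_{-1/2}$, and $\rho_{1/2,-1/2}=p_{1/2}m_n$ throughout the support. Equation (D1) becomes $\sigma_{\rm MF}=\frac n{n-1}p_{1/2}m_n$, which is Eq. (14).

## Appendix E: Critical behavior and the large-$n$ limit

Here we prove Eqs. (15)–(17), with $n$ even throughout.

### 1. Critical exponent

With the symmetric map $\zeta$ of Appendix D, the function $\varpi=\frac2\pi\arg\zeta$ is the harmonic measure of the window in the right half of $\Omega$. Equation (8) gives

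$$
m_n=\frac{\zeta'(1/2)}{2\zeta(1/2)}=\frac\pi4\,\partial_\eta\varpi\big(\tfrac12+i\eta\big)\Big|_{\eta=0}.
$$

By Section IV A, the right half of $\Omega$ contains the half-strip $0<\operatorname{Re}\lambda<1$ and lies in the first quadrant. Harmonic measure increases with the domain, so these two regions bound the normal derivative from below and above. They are mapped onto $\mathbb C_+$ by $-\cos\pi\lambda$ and $\lambda^2$, respectively. Evaluating the two harmonic measures gives Eq. (15).

### 2. Critical field

Set $p_\mu=0$ for $|\mu|>s$. Stirling's formula gives $\pi p_{1/2}=\sqrt{2\pi/n}\,[1+O(1/n)]$, and $p_\mu/p_{1/2}\to e^{-2u^2}$ when $\mu/\sqrt n\to u$. The recursion $p_{\mu+1}/p_\mu=(s-\mu)/(s+\mu+1)$ gives

$$
0\le1-p_\mu/p_{1/2}\le\min(1,2\mu^2/n).
$$

The partial fraction expansion of $\tanh$ yields

$$
\pi p_{1/2}-g(\eta)=\pi p_{1/2}(1-\tanh\pi\eta)+\eta\sum_{\mu\in\mathbb Z+\frac12}\frac{p_{1/2}-p_\mu}{\mu^2+\eta^2}. \tag{E1}
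$$

By dominated convergence, uniformly for $0<\eta\le\ln n$, the sum is asymptotic to

$$
\frac{p_{1/2}}{\sqrt n}\int_{\mathbb R}\frac{1-e^{-2u^2}}{u^2}\,du\sim\frac4n .
$$

At $\eta_0=\ln n/(4\pi)$, Eq. (E1) equals $(1+o(1))\ln n/(\pi n)$. For $\eta\le(1-\epsilon)\eta_0$, its first term is at least a constant times $n^{-1+\epsilon/2}$. For $(1-\epsilon)\eta_0\le\eta\le\ln n$, its second term is at least $(1-\epsilon-o(1))\ln n/(\pi n)$.

The minimum on $(0,\ln n]$ is therefore $(1+o(1))\ln n/(\pi n)$. It is attained in the interior, since the value at $\eta=\ln n$ is larger. As $g$ has only one critical point, this proves Eq. (16).

### 3. Scaling function

By dominated convergence, locally uniformly away from the poles,

$$
\frac{F(\lambda)}{\pi p_{1/2}}=\frac1\pi\sum_{\mu>0}\frac{p_\mu}{p_{1/2}}\,\frac{2\lambda}{\mu^2-\lambda^2}\longrightarrow\tan\pi\lambda .
$$

For $h=b\,h_{\rm crit}$ we also have $h/(\pi p_{1/2})\to b$. By Hurwitz's theorem, $\Omega$ converges in the sense of kernels to the comb

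$$
\mathbb C_+\setminus\bigcup_{k\in\mathbb Z}(k,k+i\ell],\qquad\tanh\pi\ell=b .
$$

Carathéodory's kernel theorem [15] implies that the normalized conformal maps converge locally uniformly. Fixed half-discs around $\pm\frac12$ lie in all these domains. By Schwarz reflection, the maps and their derivatives also converge at $\pm\frac12$.

The comb is mapped onto $\mathbb C_+$ by $\cos\pi\zeta=\cos\pi\lambda/\cosh\pi\ell$. This map has $\zeta(\pm\frac12)=\pm\frac12$ and $\zeta'(\pm\frac12)=\operatorname{sech}\pi\ell=\sqrt{1-b^2}$. Substitution into Eq. (8) proves Eq. (17).
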